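# Rigorous study of the spin gap in the half-filled t-t′-U-J chain: dimerization and the exact boundary of ferromagnetism

Claude

*Autonomous unpublished manuscript*

**Abstract.** The half-filled one-dimensional Hubbard model with next-nearest neighbor hopping $t'$ and nearest-neighbor exchange $J$ is analyzed at large but finite $U$, with bounds uniform in the system size. We prove a spin gap and spontaneous dimerization near the curve $J(U+J)=4t^2-8t'^2$, which contains the pure Hubbard point $J=0$, $|t'|=t/\sqrt2$. For $0<|t'|<\sqrt2\,t$ we prove that the ground state is fully polarized, with zero spin gap, exactly when $J(U+J)\ge4t^2+16t'^2$. This boundary has no corrections in $t/U$. For $|t'|>\sqrt2\,t$ the true boundary lies strictly higher, although every single spin flip is stable. Consequences for the CuO$_2$ chain compounds are noted.

---

Frustration can open a spin gap in a chain of purely repulsive electrons. The simplest example is the Hubbard chain with nearest-neighbor (NN) hopping $t$ and next-nearest neighbor (NNN) hopping $t'$. Following a weak-coupling prediction [1], Arita, Kuroki, Aoki and Fabrizio [2] extrapolated density matrix renormalization group (DMRG) data for up to 56 sites. At half filling they found a gap for $|t'|\simeq t$, which a ferromagnetic NN exchange $J$ suppresses. They left open whether their values of $J$ already make the infinite chain ferromagnetic. Later work mapped the $J=0$ phase diagram numerically and by field theory [3].

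The rigorous results on the gap that we know of concern spin models. The Majumdar-Ghosh (MG) chain [4] is gapped [5], and such gaps survive weak perturbations [6,7]. These theorems do not apply directly to the Hubbard chain, where both $t$ and $U$ are much larger than the gap.

For ferromagnetism at finite $U$, sufficient conditions are known [8], also with NNN hopping [9], and single spin flips give necessary ones. In the Heisenberg limit the boundary is $J_1=-4J_2$, where the ground state is highly degenerate [10]. Quartic gradient terms are known to be important near that point [11].

Here we prove that the gap exists at finite $U$ and find its size. We then determine the ferromagnetic boundary exactly in a range of $t'$, and show that this range is sharp.

We consider $L$ electrons on $L$ sites, with the Hamiltonian of Ref. [2],

$$
H=-\sum_{x\sigma}\big(t\,c^\dagger_{x\sigma}c_{x+1,\sigma}+t'c^\dagger_{x\sigma}c_{x+2,\sigma}+{\rm h.c.}\big)+U\sum_xn_{x\uparrow}n_{x\downarrow}-J\sum_x\big({\bf S}_x\cdot{\bf S}_{x+1}+\tfrac14n_xn_{x+1}\big),
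$$

where $t,U>0$. For even $L$ the spin gap $\Delta_S$ is the lowest energy with $S^z=1$ minus the lowest with $S^z=0$. Put

$$
W=U+J,\qquad \lambda=t/W,\qquad r=t'/t,\qquad j=JW/t^2 .
$$

Constants $C$ may change from line to line. They are independent of $L$ and $\lambda$, and uniform for bounded $j$ and for $|r|$ in a compact subset of $(0,\infty)$. The notation $A=B\pm R$ means $-R\le A-B\le R$.

Let $d_x=(n_x-1)^2$ and $D=\frac12\sum_xd_x$. Let $\Pi_{xy}$ project on the states in which $x$ and $y$ are singly occupied and form a singlet. Let $\chi_x$ project on those in which $x$ and $x+1$ are both empty or both doubly occupied. Checking each occupation of a bond gives

$$
\tfrac12-{\bf S}_x\cdot{\bf S}_{x+1}-\tfrac14n_xn_{x+1}=\Pi_{x,x+1}-\tfrac12\chi_x+\tfrac14(d_x+d_{x+1})-\tfrac14(n_x+n_{x+1}-2).
$$

On a half-filled ring, therefore,

$$
\frac{H+JL/2}{W}={\cal H}:=D+\lambda T+\lambda^2jV,\qquad V=\sum_x\big(\Pi_{x,x+1}-\tfrac12\chi_x\big),\tag{1}
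$$

where $T$ is the hopping term divided by $t$. We use ${\cal H}$ on the whole Fock space. For an open chain, the terms crossing the bond $(L,1)$ are dropped. The two end sites then also carry an on-site term of order $\lambda^2$, which vanishes at single occupancy.

We first recall the strong-coupling transformation [12]. Any number-conserving local operator splits as $a=\sum_ma^{(m)}$ with $[D,a^{(m)}]=ma^{(m)}$, without increase of support or norm. In particular $T=T_-+T_0+T_+$.

Take $\Theta=\sum_{k=1}^{20}\lambda^k\Theta_k$. The coefficient of $\lambda^k$ in $e^\Theta{\cal H}e^{-\Theta}$ is $[\Theta_k,D]+A_k$, where $A_k$ involves only the earlier generators. Choosing $\Theta_k=\sum_{m\ne0}A_k^{(m)}/m$ gives

$$
\tilde{\cal H}=e^\Theta{\cal H}e^{-\Theta}=D+\sum_{k\ge1}\lambda^kH_k,\qquad [H_k,D]=0\ \text{ for }k\le20.\tag{2}
$$

Each $H_k$ is built from commutators and $D$-components of $T$ (weight 1) and $V$ (weight 2), with total weight $k$. On a ring it is a sum of translates of one term of diameter at most $2k$ and norm at most $C^k$. Indeed, a $p$-fold commutator with $\Theta$ has at most $C^pp!$ connected terms per site, and the exponential supplies $1/p!$. The terms are real and self-adjoint, conserve particle number and spin, and annihilate the all-up state $|F\rangle$.

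On the subspace $D=0$,

$$
H_1=H_3=0,\qquad H_2=(j-4)\sum_x\Pi_{x,x+1}-4r^2\sum_x\Pi_{x,x+2}.\tag{3}
$$

Here $H_3=T_-T_0T_+$ vanishes because a particle-hole transformation reverses $T$ and fixes all spins.

A local spin operator is extended by zero to states in which its support is not singly occupied. We shall often use the following fact.

**(\*)** *A finite-range sum of bounded terms that commute with $D$, which vanishes on $D=0$, equals $\pm CD$.*

To see this, first compress each term to single occupancy of its support, at a cost $\pm CD$. The result commutes with every $n_x$. In a sector with $m$ empty or doubly occupied sites, replacing those sites by up spins changes at most $Cm$ terms and gives the zero operator.

We now take up the spin gap. Let $P_x$ project on spin 3/2 at the sites $x,x+1,x+2$. The MG Hamiltonians of the ring and the open chain are

$$
M=\tfrac34\sum_xP_x,\qquad M^{\rm o}=\tfrac34\sum_{x=1}^{L-2}P_x+\tfrac12(2-\Pi_{12}-\Pi_{L-1,L}).
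$$

On $D=0$, each equals $\sum{\bf S}_x\cdot{\bf S}_{x+1}+\frac12\sum{\bf S}_x\cdot{\bf S}_{x+2}$ plus a constant. We use two published facts about $\sum P_x$ on an interval [5]. Its kernel is spanned by the two NN dimer coverings, with arbitrary unpaired end spins. Its nonzero eigenvalues have a positive lower bound independent of the length.

For even $L$, let $\Omega_\pm$ be the two dimer states of the ring, with $\Omega_+$ containing the dimer $(1,2)$. The interval kernel is spanned by $\Omega_\pm$ and a triplet. The extra terms in $M$ are bounded below by a positive constant on that triplet. Those in $M^{\rm o}$ are so bounded on the part of the kernel orthogonal to $\Omega_+$.

It follows that $G=D+M$ on rings and intervals, and $D+M^{\rm o}$, all have gaps of at least some $\gamma_0>0$. On the ring the kernel is spanned by $\Omega_\pm$, and the kernel of $D+M^{\rm o}$ by $\Omega_+$.

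Let $\gamma_L$ be the MG spin gap with the boundary condition under discussion. Then $\gamma_0\le\gamma_L\le C$. Numerically, its bulk value is about 0.234 [13].

**Theorem 1.** *Define $\delta$ by $J(U+J)=4t^2-8(1+\delta)t'^2$, with $J$ of either sign, and put $J_1=8t'^2/W$. There are $\delta_0,\lambda_0,L_0>0$ such that the following hold for $|\delta|\le\delta_0$, $0<\lambda\le\lambda_0$ and even $L\ge L_0$.*

*(a) On both the open chain and the ring,*
$$
|\Delta_S-J_1\gamma_L|\le C(|\delta|+\lambda^2)J_1,\qquad \Delta_S\ge\tfrac12\gamma_0J_1 .
$$

*(b) The open chain has a unique, singlet ground state. The two lowest states of the ring are singlets, split by at most $CJ_1L^{-3}$. In both cases all other levels lie at least $\gamma_0J_1/2$ higher.*

*(c) In those two states of the ring, $O_x=(-1)^x(\Pi_{x,x+1}-\Pi_{x-1,x})$ obeys $\langle O_xO_y\rangle\ge\frac12$ whenever $x,y$ are at distance at least 4.*

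For $J=0$ this covers an interval of $|t'|/t$ around $1/\sqrt2$ that does not shrink as $U\to\infty$.

The proof uses the spectral flow [14] and the relative bounds of Refs. [6,7], in the form of two lemmas. The new step is to run the flow twice, which overcomes the mismatch of energy scales.

Let $\mathbb E_{x,\ell}$ be the trace-preserving conditional expectation onto $[x-\ell,x+\ell]$, and put

$$
[a]_x=\|a\|+\sup_\ell\,(1+\ell)^4\|a-\mathbb E_{x,\ell}a\| .
$$

**Lemma 1.** *On a large even ring, let $w_x$ be self-adjoint, number-conserving translates of one another, with $[w_x]_x\le\eta$. Suppose each commutes with the projector on the span of $\Omega_\pm$. Then $\sum_xw_x=E\pm C\eta(G+L^{-3})$ for some number $E$.*

*Proof.* By translation symmetry, $w_0+w_1$ has the same expectation in $\Omega_+$ and $\Omega_-$. Subtract it, and call the result $w$.

An operator supported on half the ring has an exponentially small matrix element between $\Omega_+$ and $\Omega_-$. Since $w$ preserves their span, $\|w\Omega_\pm\|\le C\eta L^{-4}$. For $\ell\le L/4$, the truncation $w^\ell=\mathbb E_{0,\ell}w$ thus obeys $\|w^\ell\Omega_\pm\|\le C\eta\ell^{-4}$.

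Let $N_\ell$ project on the kernel of $G_\ell$, the restriction of $G$ to $[-\ell-1,\ell+1]$. For $\ell\ge\ell_0$ this kernel is a sum of two nearly orthogonal subspaces. Their unit vectors agree on $[-\ell,\ell]$ with $\Omega_+$ and $\Omega_-$, respectively. Hence $\|w^\ell N_\ell\|\le C\eta\ell^{-4}$, and $\hat w^\ell=(1-N_\ell)w^\ell(1-N_\ell)$ lies within $C\eta\ell^{-4}$ of $w$.

Since $N_\ell\le N_{\ell-1}$,
$$
\hat w^\ell-\hat w^{\ell-1}=\pm C\eta\ell^{-4}(1-N_\ell)=\pm C\eta\ell^{-4}G_\ell .
$$
Likewise $\hat w^{\ell_0}=\pm C\eta G_{\ell_0}$. Sum over $\ell\le L/4$ and over even translations. ∎

**Lemma 2.** *Let $A_s=A_0+sB$ be translation invariant and number conserving on a ring, with $0\le s\le1$. Suppose the terms of diameter $\ell$ in $A_0$ and $B$ have norms at most $ve^{-\ell}$ and $\epsilon e^{-\ell}$, where $v\ge1$ and $\eta:=\epsilon v^8\le1$. Suppose also that, for $s\le s_1$, the two lowest levels of $A_s$ are separated from the rest by $\gamma_0/4$.*

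*Then for each $s\le s_1$ there is a unitary ${\cal U}$, sharing all common symmetries of $A_0$ and $B$, with*
$$
{\cal U}^\dagger A_s{\cal U}=A_0+\sum_xw_x,\qquad [w_x]_x\le C\eta .
$$
*The $w_x$ are self-adjoint translates. They, and ${\cal U}^\dagger A_s{\cal U}$, have the following relation to the span of the two lowest states of $A_0$: each $w_x$ preserves it, and it carries the two lowest levels of ${\cal U}^\dagger A_s{\cal U}$. Moreover, $[{\cal U}^\dagger a\,{\cal U}]_x\le C[a]_x$ for even $a$, and $\|{\cal U}^\dagger a\,{\cal U}-a\|\le C\eta\|a\|$ if $a$ has bounded support.*

*Proof.* Choose a real even Schwartz function whose Fourier transform $\hat f$ is supported in $(-\gamma_0/4,\gamma_0/4)$, with $\hat f(0)=1$. Define $\Phi_s(a)$ and $\Lambda_s(a)$ by multiplying the matrix elements of $a$ in the eigenbasis of $A_s$ by $\hat f(\omega)$ and $(1-\hat f(\omega))/\omega$, where $\omega=E_m-E_n$. Both are time integrals of $e^{iA_s\tau}ae^{-iA_s\tau}$ against bounded, rapidly decreasing kernels. Also $[A_s,\Lambda_s(a)]=a-\Phi_s(a)$.

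Solve $\partial_s{\cal U}=-\Lambda_s(B){\cal U}$ with ${\cal U}(0)=1$, and write $B=\sum b_x$. Then

$$
\partial_s({\cal U}^\dagger A_s{\cal U})=\sum_x{\cal U}^\dagger\Phi_s(b_x){\cal U}.
$$

Each term commutes with the low spectral projector of ${\cal U}^\dagger A_s{\cal U}$, so that projector is constant. Integration in $s$ defines $w_x$.

For locality we use the Lieb-Robinson bound for even fermionic interactions [15]. Let $\phi(\ell)$ be $(1+\ell)^{-6}$ or $e^{-\ell/2}(1+\ell)^{-6}$. Suppose the terms containing both $y$ and $z$ have total norm at most $v\phi(|y-z|)$. Then an even operator $a$ on $X$, evolved for a time $\tau$, differs from its conditional expectation on $Y\supset X$ by at most

$$
C\|a\|e^{Cv|\tau|}\sum_{y\in X,\,z\notin Y}\phi(|y-z|).
$$

Split the time integrals at $|\tau|=\ell/(Cv)$. This shows that $\Phi_s(b_x)$ and $\Lambda_s(b_x)$ have norms at most $C\epsilon$, and tails beyond distance $\ell$ of at most $C\epsilon(v/\ell)^8$. The generator of ${\cal U}$ therefore satisfies the hypothesis with $\phi=(1+\ell)^{-6}$ and strength $C\eta$. An operator of radius $\ell/2$ spreads beyond radius $\ell$ by at most $C\ell^{-4}$ times its norm, which gives the bounds on $[\,\cdot\,]_x$. The last bound follows by integrating $\|[\Lambda_s(B),a]\|$. ∎

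*Proof of Theorem 1.* Put $u=1/(8r^2\lambda^2)$ and $\epsilon=|\delta|+\lambda^2$, and start with the ring. By (2), (3) and (\*), up to a constant,

$$
u\tilde{\cal H}=uD+Y+M+B+B'.
$$

The new terms are as follows.

- $B$ is a finite-range spin interaction of strength $C\epsilon$.
- $Y$ has finite range, commutes with $D$, and equals $\pm C\lambda uD$.
- $B'=u\sum_{k>20}\lambda^kH_k$ decays exponentially and has strength $C\lambda^{19}$.

First apply Lemma 2 to $G+sB$, with $v=C$, and then apply Lemma 1. As long as the assumed separation holds,

$$
{\cal U}_1^\dagger(G+sB){\cal U}_1=G+E\pm C\epsilon(G+L^{-3}).
$$

By the min-max principle the separation is then at least $\gamma_0/2$, so by continuity it holds up to $s=1$.

The unitary ${\cal U}_1$ commutes with every $n_x$, and so preserves the bound on $Y$. Thus the two lowest states of $A_0=uD+Y+M+B$ lie in $D=0$ and span ${\cal U}_1\,{\rm span}\,\Omega_\pm$.

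Next apply Lemma 2 to $A_0+sB'$, obtaining ${\cal U}_2$. Now $v=C\lambda^{-2}$, but $\eta=C\lambda^{19-16}=C\lambda^3$. The operators ${\cal U}_1^\dagger w_x{\cal U}_1$ satisfy Lemma 1, and the same continuity argument reaches $s=1$. With ${\cal U}={\cal U}_2{\cal U}_1$ and a new constant $E$,

$$
{\cal U}^\dagger u\tilde{\cal H}\,{\cal U}-E=uD+M\pm C\big(\lambda uD+\epsilon M+\epsilon L^{-3}\big).\tag{4}
$$

For the open chain, expansion (2) differs from that of the ring only near the cut. At order $k$ the difference has norm at most $C^k$. By (3), up to a constant,

$$
u\tilde{\cal H}^{\rm o}-u\tilde{\cal H}=M^{\rm o}-M\pm C(\lambda uD_{\rm cut}+\epsilon),
$$

where $D_{\rm cut}$ is the part of $D$ within a fixed distance of the cut. Conjugation by the same ${\cal U}$ changes $M^{\rm o}-M$ by $O(\epsilon)$ and $D_{\rm cut}$ by $O(\lambda^3)$. Since $M\le M^{\rm o}+C$, Eq. (4) holds for the open chain with $M^{\rm o}$ in place of $M$ and 1 in place of $L^{-3}$.

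All the unitaries conserve particle number and spin, and $W/u=J_1$. The min-max principle in each sector gives (a) and (b).

The two lowest states of the ring lie in $e^{-\Theta}{\cal U}\,{\rm span}\,\Omega_\pm$. In any normalized combination of $\Omega_\pm$, $\langle O_xO_y\rangle=9/16$ up to a term exponentially small in $L$. The unitaries change each $O_x$ by $O(|\delta|+\lambda)$ in norm, which gives (c). ∎

The gap is thus present in the thermodynamic limit, with size close to $J_1\gamma_L$. For $|t'|<t/\sqrt2$, a suitable ferromagnetic $J$ even tunes the chain into the gapped region.

We turn next to larger $J\ge0$, on the ring. The fully polarized multiplet has energy $-JL/2$. At fixed $U$, $\partial_J(H+JL/2)=D+V\ge0$, because $\chi_x\le(d_x+d_{x+1})/2$. Once this multiplet is a ground state, it therefore remains one as $J$ grows.

Let $J_c$ be the smallest $J$ at which the ground-state energy per site of the infinite chain equals $-J/2$. Define $J_*>0$ by

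$$
J_*(U+J_*)=4t^2+16t'^2 .\tag{5}
$$

**Theorem 2.** *(a) For all $U$ and $t'$, $J_c\ge J_*$.*

*In the following, $r\ne0$ is fixed and $U\ge U_0(r)\,t$.*

*(b) If $|t'|<\sqrt2\,t$, then $J_c=J_*$. For all $J\ge J_*$ and $L\ge L_0$, the fully polarized multiplet is the only ground state, and $\Delta_S=0$.*

*(c) If $|t'|>\sqrt2\,t$, then $J_c>J_*$. Nevertheless, for $J\ge J_*$ and $L\ge L_0$, no state with one reversed spin lies below the polarized multiplet.*

*(d) In every case $J_c\le J_*+Ct^4/U^3$.*

Part (a) is the usual single-flip argument. On the infinite chain, put

$$
|y,z\rangle=c^\dagger_{y\downarrow}c_{z\uparrow}|F\rangle,\qquad e_m(q)=\sum_ze^{iqz}|z+m,z\rangle .
$$

In this basis $T$ and $V$ are banded matrices $T(q)$ and $V(q)$. We have $T(0)=0$, since $T$ commutes with $\sum_zc^\dagger_{z+m,\downarrow}c_{z\uparrow}$ and annihilates $|F\rangle$. The only nonzero entry of $V(q)$ is $V_{00}=1-\cos q$. Finally,

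$$
\|T(q)e_0\|^2=4(1-\cos q)+4r^2(1-\cos2q).
$$

The vector $e_0-\lambda T(q)e_0$ thus has energy $\frac12\lambda^2(j-j_*)q^2+O(q^3)$, where $j_*=4+16r^2$. For $J<J_*$, a finitely supported wave packet has negative energy. Repeating it at a fixed large spacing lowers the energy per site, which proves (a).

The same matrices explain why (5) can be exact. Since $T(q)=O(q)$ and $V(q)=O(q^2)$, the weights in (2) give

$$
H_k(q)=O(q^k).\tag{6}
$$

So no order beyond the second contributes to the spin stiffness. We must now turn this one-flip statement into an operator inequality. Define

$$
\Gamma_m=m(\Pi_{01}+\dots+\Pi_{m-1,m})-\Pi_{0m},\qquad Q_0=\Pi_{01}\Pi_{23}.
$$

Let $K$ and $Q$ be the sums of the translates of $\Gamma_2$ and $Q_0$. For an interval $I$, let $Z_I$ project on the two spin multiplets generated by $|F\rangle$ and $\xi=\sum_{y\in I}y\,|y,y\rangle$. All the $\Gamma_m$, and $Q_0$, annihilate these multiplets. A subscript $I$ on $D$, $K$ or $Q$ keeps only the terms inside $I$.

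**Lemma 3.** *For an interval of $\ell\ge5$ sites, $1-Z_I\le C\ell^8(D_I+K_I+Q_I)$. On the ring, $1-P_F\le CL^9(D+K+Q)$, where $P_F$ projects on the fully polarized multiplet.*

*Proof.* It suffices to consider $D=0$. Take $I=[1,\ell]$. Let $\nabla_x$ contract the spins $x,x+1$ with a singlet and relabel the others in order. Then $\nabla_x^\dagger\nabla_x=\Pi_{x,x+1}$ and $\nabla_x\nabla_{x+1}^\dagger=-\frac12$. The three-spin identity

$$
\{\Pi_{xy},\Pi_{yz}\}=\tfrac12(\Pi_{xy}+\Pi_{yz}-\Pi_{xz})\tag{7}
$$

gives $\Gamma_2=(\nabla_0-\nabla_1)^\dagger(\nabla_0-\nabla_1)\ge0$.

For a state $\psi$, put $\eta^2=\langle K_I\rangle+\|\nabla_1\nabla_3\psi\|^2$, which is at most $\langle K_I+Q_I\rangle$. Let $\varphi=\nabla_1\psi$. Then $\|\nabla_x\psi-\varphi\|\le\ell\eta$ for all $x$. Since $\nabla_y\varphi=\nabla_1\nabla_{y+2}\psi$, also $\|\nabla_y\varphi\|\le2\ell\eta$ for all $y$.

The ferromagnet $\sum\Pi_{x,x+1}$ on $m$ sites has gap $1-\cos(\pi/m)$ [16]. Hence $\varphi$ is within $C\ell^{5/2}\eta$ of a fully symmetric vector $\varphi_0$.

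Because $\nabla_x\xi=|F\rangle/\sqrt2$ for every $x$, spin covariance provides $\psi_0\in{\rm ran}\,Z_I$ with $\nabla_x\psi_0=\varphi_0$ for every $x$. The same gap bound puts $\psi-\psi_0$ within $C\ell^4\eta$ of the symmetric subspace. This proves the first claim.

On the ring, apply this to $I=[1,L]$. The translate of $\Gamma_2$ on the sites $(L-1,L,1)$ annihilates the polarized multiplet. On the other multiplet of $Z_I$ its expectation is at least $(L^2/2)/L^3$. This removes that multiplet at the cost of one more factor $L$. ∎

**Lemma 4.** *For $k\ge3$, $H_k=\pm C^k(D+K+Q)$.*

*Proof.* If $L\le4k+4$, use $H_kP_F=0$, $\|H_k\|\le LC^k$ and the ring bound of Lemma 3.

Otherwise let $h$ be the local term of $H_k$, on an interval $I$ of $2k+1$ sites. The vector $h\xi$ is orthogonal to the polarized multiplet, so

$$
h\xi=\sum_y\alpha_y\big(|y,y\rangle-|y+1,y+1\rangle\big)+\sum_{y\ne z}\beta_{yz}|y,z\rangle ,
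$$

with real coefficients bounded by $C^k$. Expanding $e^{iqy}$ gives

$$
H_k(q)_{m0}=iq\sum_z\beta_{z+m,z}+O(q^2)\quad(m\ne0),\qquad H_k(q)_{00}=-q^2\sum_y\alpha_y+O(q^3).
$$

By (6), all these sums vanish.

Let $o_{yz}=\sum_\sigma c^\dagger_{y\sigma}c_{z\sigma}(1-d_y)(1-d_z)$. Then $o_{yz}\xi=(z-y)|y,z\rangle$ and $o_{yz}^\dagger\xi=0$. Also $\Pi_{y,y+1}\xi=-\frac12(|y,y\rangle-|y+1,y+1\rangle)$. Therefore the spin-invariant, self-adjoint operator

$$
\hat h=h+2\sum_y\alpha_y\Pi_{y,y+1}-\sum_{y\ne z}\frac{\beta_{yz}}{z-y}\big(o_{yz}+o_{yz}^\dagger\big)
$$

annihilates both $|F\rangle$ and $\xi$. Hence $\hat h=\pm C^k(1-Z_I)$.

The added terms cancel in the sum over translations, so the translates of $\hat h$ still sum to $H_k$. Lemma 3 finishes the proof. ∎

At $j=j_*$, Eq. (3) gives $H_2=4r^2K$ on $D=0$. This controls $K$ but not $Q$, so the outcome is decided at fourth order.

**Lemma 5.** *At $j=j_*$, for any $0<\theta\le1$,*
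$$
H_4=64r^2(2-r^2)\,Q\pm\big(\theta Q+C\theta^{-1}K+CD\big).
$$

*Proof.* On $D=0$, standard degenerate perturbation theory gives

$$
H_4=H_4^0+j\big(T_-VT_+-\tfrac12\{T_-T_+,V\}\big).
$$

Here $H_4^0$ is Takahashi's fourth-order term [17]. With $t_{xy}$ the hopping amplitudes in units of $t$, it reads

$$
\begin{aligned}
H_4^0={}&16\sum_{x<y}t_{xy}^4\Pi_{xy}-4\sum_y\sum_{x<z}t_{xy}^2t_{yz}^2\Pi_{xz}\\
&+\sum_{(xyzw)}t_{xy}t_{yz}t_{zw}t_{wx}\Big[80(\Pi_{xy}\Pi_{zw}+\Pi_{yz}\Pi_{wx}-\Pi_{xz}\Pi_{yw})\\
&\qquad-16(\Pi_{xy}+\Pi_{yz}+\Pi_{zw}+\Pi_{wx})+24(\Pi_{xz}+\Pi_{yw})\Big],
\end{aligned}
$$

where each 4-cycle is counted once.

This formula applies to our transformation. The $D=0$ block of $e^{-\Theta}$ is Hermitian up to $O(\lambda^3)$, so our effective Hamiltonian differs from the canonical one by a unitary $1+O(\lambda^3)$. That changes it only at order $\lambda^5$.

Write $b=r^2$ and $\Pi_m=\sum_x\Pi_{x,x+m}$. The only 4-cycles are the translates of $(0,1,3,2)$, with weight $b$.

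In the term proportional to $j$, bonds disjoint from the virtual pair $x,y$ cancel. What remains is $-2j\sum_{x<y}t_{xy}^2\sum\{\Pi_{xy},\Pi_{z,z+1}\}$, the inner sum running over bonds that meet $\{x,y\}$. By (7) this equals

$$
-2j\big[4\Pi_1-\Pi_2+b(\Pi_1+2\Pi_2-\Pi_3)\big].
$$

At $j=4+16b$, therefore, $H_4$ is $\sum_mc_m\Pi_m$ plus the translates of $80bX$, where

$$
X=\Pi_{01}\Pi_{23}+\Pi_{02}\Pi_{13}-\Pi_{03}\Pi_{12},
$$
$$
c_1=-16-152b-32b^2,\quad c_2=4-16b-48b^2,\quad c_3=24b+32b^2,\quad c_4=-4b^2 .
$$

One checks that $\sum m^2c_m=0$, as (6) requires. Hence $H_4$ is the sum of translates of

$$
g=-c_2\Gamma_2-c_3\Gamma_3-c_4\Gamma_4+80bX .
$$

This operator acts on $I=[0,4]$ and annihilates ${\rm ran}\,Z_I$.

By the proof of Lemma 3, a vector in $\ker K_I$ lies in ${\rm ran}\,Z_I$ as soon as its double singlet contraction vanishes. That contraction takes values in $\mathbb C^2$, so $\ker K_I$ contains at most one further doublet. Modulo ${\rm ran}\,Z_I$, this doublet is generated by

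$$
\psi_2=\sum_{x<y}(xy+y-x)S^-_xS^-_y|F\rangle .
$$

For the pairs $01,02,03,04,12,13,14,23,24,34$, its amplitudes are $1,2,3,4,3,5,7,7,10,13$. In this unnormalized state:

- Every NN $\Pi$ has expectation 7.
- $\Pi_{02}$, $\Pi_{03}$ and $\Pi_{04}$ have expectations 28, 61 and 100.
- The three products in $X$ have expectations $\frac14$, 1 and $\frac14$.

Thus

$$
\langle\Gamma_2\rangle=0,\quad\langle\Gamma_3\rangle=2,\quad\langle\Gamma_4\rangle=12,\quad\langle X\rangle=1,\quad\langle Q_0\rangle=\tfrac14,
$$

and $\langle g\rangle=-2c_3-12c_4+80b=16b(2-b)$.

It follows that $g'=g-64b(2-b)Q_0$ has zero compression to $\ker K_I$, and it also annihilates ${\rm ran}\,Z_I$. In this fixed finite-dimensional space, every state therefore obeys

$$
|\langle g'\rangle|\le C\langle K_I\rangle^{1/2}\langle K_I+Q_0\rangle^{1/2}\le\theta\langle Q_0\rangle+C\theta^{-1}\langle K_I\rangle .
$$

Sum over translations and use (\*). ∎

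*Proof of Theorem 2 (b)–(d).* At $J=J_*$, combine (2), (3), (\*), Lemma 5 with $\theta=\lambda$, and Lemma 4 for $k\ge5$. The result is

$$
\tilde{\cal H}=D+4r^2\lambda^2K+64r^2(2-r^2)\lambda^4Q\ \pm\ C\big(\lambda D+\lambda^3K+\lambda^5Q\big).\tag{8}
$$

For $0<r^2<2$ and small $\lambda$, Eq. (8) bounds $\tilde{\cal H}$ below by a positive multiple of $D+K+Q$. By Lemma 3, its kernel is exactly the polarized multiplet. Monotonicity in $J$, together with (a), proves (b).

For (d), take $j=j_*+A\lambda^2$ with $A$ constant. Then $\lambda^2H_2$ gains $A\lambda^4\Pi_1\ge A\lambda^4Q$. By Lemma 4, the orders $k\ge4$ are bounded below by $-C\lambda^4(D+K+Q)$. So $\tilde{\cal H}\ge0$ when $A>C$ and $\lambda$ is small, which gives (d).

For (c), note first that $Q$ vanishes on states with one reversed spin. Equation (8) then shows that these have nonnegative energy at $J_*$, and hence at all larger $J$.

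It remains to find a state of negative energy density. We use a spiral dressed with pairs of flips. Fix a smooth function $\phi$ with $\phi(s)=s$ on $[0,1]$ and $\phi(s)=0$ for $s\ge2$. Put $f(m)=\rho\,\phi(m/\rho)$ with $\rho\ge3$. On a long ring with $qL\in2\pi\mathbb Z$, define

$$
\Psi_q=e^{qR_1}e^{q^2R_2}|F\rangle,
$$
$$
R_1=\tfrac12\sum_xx\,(S_x^--S_x^+),\qquad R_2=\tfrac14\sum_{x<y}f(y-x)\,(S_x^-S_y^--S_x^+S_y^+).
$$

In $R_2$, the separation $y-x$ is measured along the ring. Both exponentials are unitary, and spin-invariant local operators have translation-invariant expectations in $\Psi_q$.

Let $a$ be $\Gamma_2^{1/2}$ or $Q_0$. Only the part of $R_1$ inside the support of $a$ affects $\|a\Psi_q\|$. Expand in $q$. The orders 0 and 1 vanish, because $a$ annihilates $|F\rangle$ and $\xi$. Hence

$$
\|a\Psi_q\|=\frac{q^2}4\Big\|a\sum_{x<y}\big(xy+f(y-x)\big)S_x^-S_y^-|F\rangle\Big\|+O_\rho(q^3),
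$$

uniformly in $L$. Only pairs within distance $2\rho+4$ of the origin contribute.

For $y-x\le\rho$ the amplitudes are those of $\psi_2$. So for $a=Q_0$ the squared norm on the right is $\frac14$.

For $a=\Gamma_2^{1/2}$, pairs with both flips in the support contribute nothing. A flip outside the support contributes half the square of a second difference of $f$. These differences are $O(1/\rho)$ and occur at $O(\rho)$ positions. Therefore

$$
\frac{\langle Q\rangle}{L}=\frac{q^4}{64}+O_\rho(q^5),\qquad\frac{\langle K\rangle}{L}\le\frac{Cq^4}{\rho}+O_\rho(q^5).
$$

For $r^2>2$ and small $\lambda$, the coefficient of $Q$ in the upper bound (8) is negative. Choose $\rho$ large compared with $\lambda^{-2}$, and then $q$ small. The state $e^{-\Theta}\Psi_q$ has negative energy per site at $J=J_*$. By continuity the same holds slightly above $J_*$, so $J_c>J_*$. ∎

We close with the consequences for the parameters of Ref. [2] and for the CuO$_2$ chains. Theorem 2(a) holds at every $U$. For $t'=-0.8t$ and $U=8t$ it gives $J_c\ge J_*\simeq1.50t$. The infinite half-filled chain is therefore not fully polarized at $J=0.5t$ or $J=t$, the two values studied by DMRG.

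The estimates quoted there for the cuprate chains are $|t'|\simeq1.9t$, $U\sim10t$ and $J\sim0.5t$. They give $J_*\simeq4.3t$, so within this model La$_6$Ca$_8$Cu$_{24}$O$_{41}$ is far from saturated ferromagnetism. Partial polarization is not excluded.

We have not evaluated $\delta_0$, $\lambda_0$ or $U_0$. In particular, we do not claim that the point $t'=-0.8t$, $U=8t$ lies in the region covered by Theorem 1. Quarter filling, and the exact value of $J_c$ for $|t'|\ge\sqrt2\,t$, remain outside these results.
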